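# A random rotation proof of the Hörmann–Kuenzer–Rice consistency theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann, Kuenzer and Rice proved that two estimators of $P(Y\in A\mid X)$ in functional regression are consistent. One resamples the residuals, and the other fits a Gaussian law to them. We derive both results from one elementary inequality. The key observation is that the Gaussian estimator is exactly the average of the resampling estimator over random rotations and rescalings of the residuals. The same rotations leave the law of the true errors unchanged. The proof needs neither weak convergence theory nor convergence of the estimated covariance operator.

## 1. The theorem

Let $B$ be a real separable normed space with its Borel $\sigma$-field. We observe $(X_k,Y_k)$, $1\le k\le n$, where
$$Y_k=\varrho(X_k)+\varepsilon_k$$
and the errors $\varepsilon_k$ are i.i.d. in $B$. Let $Y=\varrho(X)+\varepsilon$ be a new observation from the model. Thus $X\sim X_1$, $\varepsilon\sim\varepsilon_1$, and $X$, $\varepsilon$ and the sample are independent. This is the setting of Hörmann, Kuenzer and Rice [1]; see in particular their Lemma 1. For a Borel set $A\subset B$ we want to estimate
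$$p=P(Y\in A\mid X).$$

Let $\hat\varrho_n$ be an estimator computed from the sample, and let $\mathcal F$ be the $\sigma$-field generated by the sample and $X$. Suppressing the dependence on $n$, put
$$\hat\varepsilon_k=Y_k-\hat\varrho_n(X_k),\qquad d_k=\hat\varepsilon_k-\varepsilon_k=(\varrho-\hat\varrho_n)(X_k),\qquad h=(\hat\varrho_n-\varrho)(X).$$
Let $\hat\Gamma$ be the empirical covariance of the residuals $\hat\varepsilon_k$, centred at their mean and with divisor $n$. Given $\mathcal F$, let $\varepsilon^{(n)}$ be centred Gaussian with covariance $\hat\Gamma$. The two estimators are
$$\hat p^{\rm B}=\frac1n\sum_{k=1}^n 1_A\big(\hat\varrho_n(X)+\hat\varepsilon_k\big),\qquad
\hat p^{\rm G}=P\big(\hat\varrho_n(X)+\varepsilon^{(n)}\in A\,\big|\,\mathcal F\big).$$

In the following hypotheses, all limits are in probability as $n\to\infty$.

- **(O)** $\|h\|\to0$.
- **(I)** $\|d_K\|\to0$, where $K$ is uniform on $\{1,\dots,n\}$ and independent of the sample.
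- **(H)** $B$ is a Hilbert space and $\frac1n\sum_k\|d_k\|^2\to0$.
- **(C)** $B=C[0,1]$ with the supremum norm, and $\frac1n\sum_k d_k(t)^2\to0$ for each $t$. Moreover, for some $\alpha\in(0,1]$, the variables
$$M_n=\sup_{s\ne t}\frac{\operatorname{Var}\big(\varepsilon^{(n)}(t)-\varepsilon^{(n)}(s)\mid\mathcal F\big)^{1/2}}{|t-s|^\alpha}$$
are bounded in probability.

**Theorem.** *Assume (O) and $P(Y\in\partial A)=0$.*

1. *If (I) holds, then $E|\hat p^{\rm B}-p|\to0$.*
2. *If the errors are centred Gaussian and (H) or (C) holds, then $E|\hat p^{\rm G}-p|\to0$.*

This contains the two main results of [1], Theorems 1 and 2, in full:

- (O) and (I) are Assumptions 2(a) and 2(b) of [1].
- Assumption 3 says that the expected trace norm of $\frac1n\sum_k d_k\otimes d_k$ tends to zero. That norm equals $\frac1n\sum_k\|d_k\|^2$, so (H) follows.
- Assumption 4(a), taken at $s=t$, gives the first part of (C). Assumption 4(b) gives $\sup_n EM_n<\infty$, and hence the second part.
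- The simulation algorithm of [1] computes $\hat p^{\rm G}$. The defining formula there conditions on $X$ alone, so read literally it denotes $E[\hat p^{\rm G}\mid X]$. The theorem also covers this reading, since $E\big|E[\hat p^{\rm G}\mid X]-p\big|\le E|\hat p^{\rm G}-p|$.

In part 1, separability serves only to guarantee measurability.

## 2. Previous work and what is new

The theorem is due to Hörmann, Kuenzer and Rice [1]. Theirs is the only proof of the full statement that I know. It uses six lemmas and treats the two estimators separately.

- For $\hat p^{\rm B}$ it uses the ergodic theorem on a product space, an identification of the invariant $\sigma$-field, the zero–one law and a modified continuous mapping theorem.
- For $\hat p^{\rm G}$ it first proves that $\hat\Gamma$ converges, using infinite-dimensional laws of large numbers. It then proves weak convergence of $\varepsilon^{(n)}$ twice: in Hilbert space by trace-norm estimates and Suquet's tightness criterion, and in $C[0,1]$ by finite-dimensional convergence and Dudley's entropy bound. A conditional Slutsky lemma and the portmanteau theorem finish the argument.

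A related approach to residual resampling works in the Mallows metric. Franke and Nyarige [3, Theorem 3.1] use it for functional autoregressions, relying on a convergence result for empirical measures from Bickel and Freedman [2]. That argument needs moment assumptions and does not cover $\hat p^{\rm G}$. Recent work treats other estimators of conditional laws of curves [9] and general criteria for conditional bootstrap consistency [10].

**What is new is the proof.** The exact identity (3) below reduces the Gaussian estimator to a resampling estimator, so that one inequality proves both parts. We use Chebyshev's, Markov's and Jensen's inequalities and rotation invariance of Gaussian laws. None of the ergodic, tightness, entropy or weak convergence theorems above is needed.

There are three by-products. Hypotheses (H) and (C) are weaker than their counterparts in [1]. The Gaussian estimator is treated conditionally on the sample, whereas Lemma 5 of [1] averages over the sample. We also obtain an explicit error bound (Section 5).

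The ingredients are classical. Pairing each residual with its error is the coupling used in [1, 3]. The multiplier representation of $N(0,\hat\Gamma)$ is standard; see [4]. Random rotations of Gaussian data underlie rotation tests [5], and invariance is used for unbiased estimation in [6]. Studying a conditional law through several replicates goes back to Hoeffding [7]; see also [8]. The dyadic estimate in Step 3 is Kolmogorov's chaining argument.

## 3. One inequality, and part 1

Put $b(\delta)=P(\operatorname{dist}(Y,\partial A)\le\delta)$, with $\operatorname{dist}(y,\emptyset)=\infty$. Since $\partial A$ is closed, $b(\delta)\to P(Y\in\partial A)=0$ as $\delta\downarrow0$.

**Lemma.** *Let $\eta_1,\dots,\eta_m$ be i.i.d. copies of $\varepsilon$, jointly independent of $X$. Let $\xi_1,\dots,\xi_m$ be arbitrary random elements of $B$, and put*
$$S=\frac1m\sum_{j=1}^m1_A\big(\hat\varrho_n(X)+\xi_j\big).$$
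*Then for every $\delta>0$,*
$$E|S-p|\le\frac1{2\sqrt m}+b(2\delta)+P(\|h\|>\delta)+\frac1m\sum_{j=1}^mP(\|\xi_j-\eta_j\|>\delta).\tag{1}$$

*Proof.* Let $W_j=\varrho(X)+\eta_j$, which has the law of $Y$. Given $X$, the variables $1_A(W_j)$ are i.i.d. Bernoulli with mean $p$. Their average has conditional variance at most $1/(4m)$, so its $L^1$ distance from $p$ is at most $1/(2\sqrt m)$.

If $1_A(W_j)\ne1_A(\hat\varrho_n(X)+\xi_j)$, the segment joining these two points meets $\partial A$. Hence
$$\operatorname{dist}(W_j,\partial A)\le\|h\|+\|\xi_j-\eta_j\|.$$
This event has probability at most $b(2\delta)+P(\|h\|>\delta)+P(\|\xi_j-\eta_j\|>\delta)$. Average over $j$. ∎

**Proof of part 1.** Take $m=n$, $\xi_j=\hat\varepsilon_j$ and $\eta_j=\varepsilon_j$. Then $S=\hat p^{\rm B}$, and the last term of (1) is $P(\|d_K\|>\delta)$. Let $n\to\infty$ and then $\delta\downarrow0$. ∎

## 4. Proof of part 2

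For $a\in\mathbb R^n$ and $\mathbf y=(y_1,\dots,y_n)\in B^n$, write $a\cdot\mathbf y=\sum_k a_ky_k$. The tuples of errors, residuals and their differences are denoted by $\boldsymbol\varepsilon$, $\hat{\boldsymbol\varepsilon}$ and $\mathbf d$.

### Step 1. Rotate the residuals

Let $m=n-1\ge1$. Choose a uniformly random orthonormal basis $u_1,\dots,u_m$ of the hyperplane $\{a\in\mathbb R^n:\sum_k a_k=0\}$, and a radius $r\ge0$ with $nr^2\sim\chi^2_m$. Take the basis, $r$ and $\mathcal F$ to be independent. Define
$$\xi_j=r\,u_j\cdot\hat{\boldsymbol\varepsilon},\qquad \eta_j=u_j\cdot\boldsymbol\varepsilon .$$

*The $\eta_j$ satisfy the hypothesis of the lemma.* Given $X$ and the basis, they are jointly centred Gaussian. For continuous linear functionals $f,g$, the conditional covariance of $f(\eta_i)$ and $g(\eta_j)$ is $\langle u_i,u_j\rangle\,E[f(\varepsilon)g(\varepsilon)]$. So their conditional law is always that of $m$ independent copies of $\varepsilon$.

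*Given $\mathcal F$, each $\xi_j$ has the law of $\varepsilon^{(n)}$.* By polar coordinates, $\sqrt n\,ru_j$ is a standard Gaussian vector of the hyperplane. It is therefore distributed as $(Z_k-\bar Z)_{k\le n}$, where the $Z_k$ are i.i.d. $N(0,1)$ and a bar denotes an average. Thus, for fixed $\mathbf y$,
$$r\,u_j\cdot\mathbf y\ \overset d=\ \frac1{\sqrt n}\sum_{k=1}^nZ_k\,(y_k-\bar y).\tag{2}$$
The right side is centred Gaussian, and its covariance is the empirical covariance of $\mathbf y$. Condition on $\mathcal F$ and take $\mathbf y=\hat{\boldsymbol\varepsilon}$.

With $S$ as in the lemma, we have obtained the identity
$$\hat p^{\rm G}=E[S\mid\mathcal F].\tag{3}$$
Since $p$ is $\mathcal F$-measurable, Jensen's inequality gives $E|\hat p^{\rm G}-p|\le E|S-p|$.

The law of $\xi_j-\eta_j$ does not depend on $j$, so we fix $j=1$ and drop the index. By (1), letting $n\to\infty$ and then $\delta\downarrow0$, it remains only to show that
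$$\xi-\eta=(r-1)\eta+r\,u\cdot\mathbf d\ \longrightarrow\ 0\quad\text{in probability in }B.\tag{4}$$

### Step 2. Proof of (4) under (H)

The term $(r-1)\eta$ tends to zero in probability, because $r\to1$ in probability and the law of $\eta$ does not depend on $n$. By (2),
$$E\big[\|r\,u\cdot\mathbf d\|^2\,\big|\,\mathcal F\big]=\frac1n\sum_k\|d_k-\bar d\|^2\le\frac1n\sum_k\|d_k\|^2=:D_n.\tag{5}$$
Hence $P(\|r\,u\cdot\mathbf d\|>\delta)\le E\min(1,D_n/\delta^2)\to0$.

### Step 3. Proof of (4) under (C)

Step 2, applied to the real numbers $\eta(t)$ and $d_k(t)$, shows that $\xi(t)-\eta(t)\to0$ in probability for each $t$. To pass to the supremum norm, put
$$\pi_\ell f(t)=f\big(2^{-\ell}\lfloor2^\ell t\rfloor\big).$$
For continuous $f$ we have $\pi_\ell f\to f$ uniformly.

Each value of $\pi_\ell\xi-\pi_{\ell-1}\xi$ is either zero or one of the $2^\ell$ increments $\xi(i2^{-\ell})-\xi((i-1)2^{-\ell})$. Given $\mathcal F$, these increments are centred normal with standard deviation at most $M_n2^{-\ell\alpha}$. Take $q=2/\alpha$ and bound the largest $q$-th power by the sum of the $q$-th powers. This gives
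$$E\big[\|\pi_\ell\xi-\pi_{\ell-1}\xi\|\,\big|\,\mathcal F\big]\le\big(2^\ell E|Z_1|^q\big)^{1/q}M_n2^{-\ell\alpha}=\big(E|Z_1|^q\big)^{1/q}M_n2^{-\ell\alpha/2}.$$
Summing over $\ell>J$, we get $E[\|\xi-\pi_J\xi\|\mid\mathcal F]\le cM_n2^{-J\alpha/2}$, where $c$ depends only on $\alpha$.

Now write $\xi-\eta=(\xi-\pi_J\xi)+\pi_J(\xi-\eta)+(\pi_J\eta-\eta)$. For fixed $J$, the middle term involves only finitely many points $t$, so its norm tends to zero in probability. Apply Markov's inequality to the first term on the event $\{M_n\le R\}\in\mathcal F$, and recall that $\eta\sim\varepsilon$. Then
$$\limsup_nP(\|\xi-\eta\|>3\delta)\le\limsup_nP(M_n>R)+\frac{cR\,2^{-J\alpha/2}}\delta+P(\|\pi_J\varepsilon-\varepsilon\|>\delta).$$
Let $J\to\infty$ and then $R\to\infty$. This proves (4), and with it the theorem. ∎

## 5. A finite-sample bound

**Corollary.** *Let $B$ be a Hilbert space, $n\ge2$ and $\delta>0$. Let $\hat p=\hat p^{\rm B}$, or let $\hat p=\hat p^{\rm G}$ with centred Gaussian errors. Then*
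$$E|\hat p-p|\le\frac1{2\sqrt{n-1}}+b(2\delta)+\frac1{\delta^2}\Big(E\|h\|^2+2\,ED_n+\frac4nE\|\varepsilon\|^2\Big).$$

*Proof.* Apply Chebyshev's inequality to the last two terms of (1). This settles $\hat p^{\rm B}$. For $\hat p^{\rm G}$, note that $r$ is independent of $\eta$ and that
$$E(r-1)^2\le E(r^2-1)^2=\frac{2n-1}{n^2}\le\frac2n .$$
The identity in (4), together with (5), then gives $E\|\xi-\eta\|^2\le\frac4nE\|\varepsilon\|^2+2\,ED_n$. Conclude by (3). ∎
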